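\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recurrence beyond specification: a short proof]
{Full dimension of recurrence sets\\ beyond specification: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi proved that if the language of a subshift decomposes into good
words with (W')-specification and prefixes and suffixes of smaller entropy,
then all its recurrence sets have full Hausdorff dimension. We give a short,
self-contained proof of this theorem for one-sided and two-sided subshifts at
once. It uses no ergodic theory. Instead, we embed a full shift by a code of
constant length that loses arbitrarily little entropy and rescales the
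relevant return times exactly.
\end{abstract}

\maketitle

\section{Introduction}

One way to quantify recurrence is to ask how long an orbit takes to repeat
its first $n$ steps. Let $T\colon X\to X$ be a measurable map, $\xi$ a finite
measurable partition of $X$, and $\xi_n(x)$ the atom of
$\bigvee_{i=0}^{n-1}T^{-i}\xi$ containing $x$. The time in question is
\[\tau_n(x)=\inf\{p\geq1\colon T^p(x)\in\xi_n(x)\}.\]
By a theorem of Ornstein and Weiss \cite{OW93}, at almost every point for an
ergodic invariant probability measure, $\tau_n$ grows at an exponential rate
equal to the entropy of the measure relative to $\xi$. Other behaviors are
recorded by {\it the recurrence sets}
\[R_{T,\xi}(a,b)=\left\{x\in X\colon
\liminf_{n\to\infty}\frac{\log\tau_n(x)}{n}=a,\
\limsup_{n\to\infty}\frac{\log\tau_n(x)}{n}=b\right\},\]
where $0\leq a\leq b\leq\infty$. When $X$ carries a metric, their Hausdorff
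dimensions $\dim_{\rm H}R_{T,\xi}(a,b)$ form {\it the recurrence spectrum}.

Feng and Wu \cite{FW01} discovered that in the one-sided full shift all these
sets have full dimension. Counterparts were found by Saussol and Wu
\cite{SW03} for conformal repellers, by Olsen \cite{Ols04} for conformal
iterated function systems, by Lau and Shu \cite{LS08} for positively
expansive maps with specification, and by Ban and Li \cite{BL14} for beta
transformations. Takahasi \cite{Tak25} then treated subshifts in which, in
the spirit of Climenhaga and Thompson \cite{CT12}, only a part of the language
is required to have a gluing property. Our purpose is to give a simpler proof
of his main theorem.

\subsection{Recurrence spectrum for subshifts}
Fix an integer $m\geq2$, and let $\mathbb G$ be $\mathbb N=\{1,2,\ldots\}$
(the one-sided case) or $\mathbb Z$ (the two-sided case). We equip
$\{0,\ldots,m-1\}^{\mathbb G}$ with the left shift $\sigma$ and the metric
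\[d(x,x')=\exp(-\min\{|i|\colon x_i\neq x'_i\})\quad(x\neq x').\]
{\it A subshift} is a non-empty closed set $\Sigma$ with
$\sigma\Sigma\subset\Sigma$, equality being required in the two-sided case.
We take $\xi$ to be the partition of $\Sigma$ by the value of $x_1$, so that
\begin{equation}\label{tau}
\tau_n(x)=\inf\{p\geq1\colon x_{p+1}\cdots x_{p+n}=x_1\cdots x_n\}.
\end{equation}
This quantity is non-decreasing in $n$. We use \eqref{tau} for sequences over
any alphabet.

{\it The language} $\mathcal L(\Sigma)$ consists of the words that occur in
points of $\Sigma$, the empty word included. The length of a word $w$ is
written $|w|$. For $\mathcal E\subset\mathcal L(\Sigma)$ put
\[\mathcal E_n=\{w\in\mathcal E\colon|w|=n\}\ \text{ and }\
h(\mathcal E)=\limsup_{n\to\infty}\frac{\log\#\mathcal E_n}{n}.\]
The topological entropy is $h_{\rm top}(\Sigma)=h(\mathcal L(\Sigma))$.
{\it A language decomposition}
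$\mathcal L(\Sigma)=\mathcal C^{\rm p}\mathcal G\mathcal C^{\rm s}$ is a triple
of subsets of $\mathcal L(\Sigma)$ such that each word of the language equals
$ugv$ for some $u\in\mathcal C^{\rm p}$, $g\in\mathcal G$,
$v\in\mathcal C^{\rm s}$. We recall (W')-specification in
section~\ref{free-sec}.

\begin{thm}[{Takahasi \cite[theorem~1.1]{Tak25}}]\label{mainthm}
Suppose a one-sided or two-sided subshift $\Sigma$ admits a language
decomposition
$\mathcal L(\Sigma)=\mathcal C^{\rm p}\mathcal G\mathcal C^{\rm s}$ in which
$\mathcal G$ has (W')-specification and
$h(\mathcal C^{\rm p}\cup\mathcal C^{\rm s})<h_{\rm top}(\Sigma)$. Then
\[\dim_{\rm H}R_{\sigma,\xi}(a,b)=\dim_{\rm H}\Sigma
\quad\text{whenever }0\leq a\leq b\leq\infty.\]
\end{thm}

Among the examples given in \cite{Tak25} are the $S$-gap shifts and the coding
spaces of transitive piecewise monotonic maps of positive entropy. That paper
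also contains a separate theorem on Euclidean dimension for interval maps,
which we do not revisit.

\subsection{Method of proof}
The proof in \cite{Tak25}, written out in the one-sided case, starts from an
ergodic measure of large entropy. It selects typical good words by means of the
Shannon--McMillan--Breiman theorem, estimates their overlaps to build a seed
set, and inserts prefixes into the seeds. The connecting words are chosen anew
at each step, so the position of a block depends on the point. The resulting
tree of words must then be pruned to a Moran fractal, whose lengths and
branching require further estimates.

We remove this dependence on the point at the outset. First, a single
connecting word suffices for a family of words of full entropy. This yields many
words of one length that can be concatenated freely (lemma~\ref{free-lem}).
Second, by discarding the cyclic permutations of one of them we obtain a code
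of constant length $\ell$ with {\it a marker}, a code word that can occur only
at multiples of $\ell$ (lemma~\ref{marker-lem}). For a sequence that begins
with the marker, this code multiplies return times by exactly $\ell$. It remains
to prescribe return times in a full shift (lemma~\ref{return-lem}). This
constrains a fixed set of coordinates of density zero, and a product measure on
the other coordinates gives the dimension.

Two of these ingredients are known. The argument for a single connecting word
goes back to Bertrand \cite{Ber88}. In the form needed here it is due to
Climenhaga \cite{C18}, and it was used to construct horseshoes by Climenhaga,
Thompson and Yamamoto \cite[proposition~4.2]{CTY17}. Lemma~\ref{return-lem}
and its proof are those of Feng and Wu \cite{FW01}, as presented in
\cite[section~2.1]{SW03}, except that we overwrite coordinates instead of
inserting them. The plan of passing to a full shift also appears in
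\cite{SW03}, where it is carried out for subshifts of finite type by inducing,
with the help of equilibrium states and a perturbation theorem for transfer
operators. What we add is the observation that (W')-specification permits
Bertrand's argument, and the elementary link between the two ingredients in
lemma~\ref{marker-lem}, an instance of the marker technique familiar in symbolic
dynamics. All lemmas are proved in full below. The only result we quote is the
mass distribution principle.

\section{Dimension of recurrence sets}
We produce freely concatenable words in section~\ref{free-sec} and choose the
target return times in section~\ref{comp-sec}. The marker is constructed in
section~\ref{marker-sec}, and the target return times are realized in a full
shift in section~\ref{return-sec}. These four lemmas are independent of one
another. Section~\ref{end-sec} combines them into a proof of
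theorem~\ref{mainthm}.

\subsection{Specification and free concatenation}\label{free-sec}
Given $\mathcal G\subset\mathcal L(\Sigma)$ and an integer $t\geq0$, let
$\mathcal H$ be the set of those words of $\mathcal L(\Sigma)$ that can be
written as
\[v^1w^1v^2\cdots w^{j-1}v^j\quad\text{with $j\geq1$, non-empty
$v^i\in\mathcal G$, and $|w^i|\leq t$.}\]

\begin{definition}\label{spec-def}
The set $\mathcal G$ has {\it (W')-specification} if, for some $t\geq0$, the set
\[C(u,v)=\{w\in\mathcal L(\Sigma)\colon|w|\leq t,\ uwv\in\mathcal L(\Sigma)\}\]
is non-empty for all $u,v\in\mathcal H$.
\end{definition}

\begin{remark}
In \cite[definition~2.2]{Tak25} the empty word belongs to $\mathcal G$ and is
allowed among the $v^i$, and the case $j=1$ is obtained by appending empty
words. That definition requires at least the pairs above to be connected, so it
implies definition~\ref{spec-def}.
\end{remark}

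From the definition of $\mathcal H$ we have
\begin{equation}\label{closed}
uwv\in\mathcal H\ \text{ for all $u,v\in\mathcal H$ and all $w\in C(u,v)$.}
\end{equation}

\begin{lemma}\label{free-lem}
Let $\Sigma$ be as in theorem~\ref{mainthm} and let
$0<\theta<h_{\rm top}(\Sigma)$. For infinitely many $k$ there is a set
$\mathcal Q$ of at least $e^{\theta k}$ words of length $k$ such that every
finite concatenation of elements of $\mathcal Q$ belongs to
$\mathcal L(\Sigma)$.
\end{lemma}

\begin{proof}
Take $\eta$ with
$\max\{\theta,h(\mathcal C^{\rm p}\cup\mathcal C^{\rm s})\}<\eta
<h_{\rm top}(\Sigma)$, and put
$Z(\mathcal E)=\sum_{w\in\mathcal E}e^{-\eta|w|}$. Then
$Z(\mathcal C^{\rm p})$ and $Z(\mathcal C^{\rm s})$ are finite, while
\[\infty=Z(\mathcal L(\Sigma))\leq
Z(\mathcal C^{\rm p})Z(\mathcal G)Z(\mathcal C^{\rm s}).\]
Hence $Z(\mathcal G)=\infty$, and so $h(\mathcal G)\geq\eta>\theta$. In
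particular $\mathcal H$ is non-empty.

Choose $u,v\in\mathcal H$ for which the finite set $C(u,v)$ has the fewest
elements, and fix $w\in C(u,v)$. Let $\mathcal F$ consist of the words in
$\mathcal H$ that begin with $v$ and end with $u$. If $z,z'\in\mathcal F$ then
$C(z,z')\subset C(u,v)$, because $z$ ends with $u$ and $z'$ begins with $v$. By
minimality the two sets are equal, and \eqref{closed} gives
$zwz'\in\mathcal F$. By induction,
$z^1wz^2w\cdots wz^j\in\mathcal F$ for all $z^1,\ldots,z^j\in\mathcal F$. So
any finite concatenation of words from $\mathcal Fw=\{zw\colon z\in\mathcal F\}$
is a prefix of a word in $\mathcal F$, and belongs to $\mathcal L(\Sigma)$.

Let $n\geq1$. For each $g\in\mathcal G_n$, two applications of
(W')-specification and \eqref{closed} give a word $vw'gw''uw\in\mathcal Fw$ with
$|w'|,|w''|\leq t$. At least $(t+1)^{-2}\#\mathcal G_n$ of the words $g$ share
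the same pair $(|w'|,|w''|)$. The corresponding words of $\mathcal Fw$ are
distinct, and have a common length $k$ with $n\leq k\leq n+|u|+|v|+3t$. Let
$\mathcal Q$ be the set of them. Since $h(\mathcal G)>\theta$, we have
$\#\mathcal Q\geq e^{\theta k}$ for infinitely many $n$.
\end{proof}

\subsection{Computational lemma}\label{comp-sec}
One formula provides target return times for every pair $(a,b)$, the values $0$
and $\infty$ included.

\begin{lemma}\label{comp-lem}
If $0\leq a\leq b\leq\infty$, then there are integers $r_n\geq n^3$
$(n\in\mathbb N)$ such that $r_{n+1}\geq r_n+2n$ for all $n$, and
\[\liminf_{n\to\infty}\frac{\log r_n}{n}=a,\qquad
\limsup_{n\to\infty}\frac{\log r_n}{n}=b.\]
\end{lemma}

\begin{proof}
For $j\in\mathbb N$ put $a_j=\min\{a,j\}$, $b_j=\min\{b,j\}$, $N_j=(j!)^2$, and
\[f(n)=\max\{a_jn,\,b_jN_j\}\quad\text{for }N_j\leq n<N_{j+1}.\]
On this range $f(n)/n$ lies in $[a_j,b_j]$. It equals $b_j$ at $n=N_j$, and is
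at most $a_j+1/j$ at $n=j^2N_j$. So $f(n)/n$ has lower limit $a$ and upper limit
$b$. Set $r_n=n^3+\lfloor e^{f(n)}\rfloor$. Since $f$ is non-decreasing we have
$r_{n+1}\geq r_n+2n$, and the two limits follow from
$e^{f(n)}\leq r_n\leq2n^3e^{f(n)}$.
\end{proof}

\subsection{Construction of a marker}\label{marker-sec}
Let $\mathcal Q$ be a set of more than $k$ words of length $k$. Fix
$\alpha\in\mathcal Q$, and let $\mathcal P$ be what remains of $\mathcal Q$ after
deleting all cyclic permutations of $\alpha$, including $\alpha$ itself. Fix
$\beta\in\mathcal P$, and define
\[s=\alpha\alpha\beta\ \text{ and }\
\mathcal A=\{s\}\cup\{v^1v^2v^3\colon v^1,v^2,v^3\in\mathcal P\}.\]
All words in $\mathcal A$ have length $\ell=3k$, and
\begin{equation}\label{card}
\#(\mathcal A\setminus\{s\})\geq(\#\mathcal Q-k)^3.
\end{equation}

\begin{lemma}\label{marker-lem}
Let $x_1x_2\cdots$ be an infinite concatenation of elements of $\mathcal A$. If
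$p\geq0$ and $x_{p+1}\cdots x_{p+\ell}=s$, then $p$ is a multiple of $\ell$.
\end{lemma}

\begin{proof}
Take a multiple $i$ of $k$ with $p+k\leq i\leq p+2k$. The block
$x_{i-k+1}\cdots x_i$ is a subword of $\alpha\alpha$ of length $k$. It is thus a
cyclic permutation of $\alpha$, and is not in $\mathcal P$. So the element of
$\mathcal A$ in the concatenation that contains this block is $s$, and the block
is its first or second third. That is, some multiple $q$ of $\ell$ satisfies
$x_{q+1}\cdots x_{q+\ell}=s$ and $q+k\leq i\leq q+2k$.

Let $c$ be the first index with $\alpha_c\neq\beta_c$, and consider the least
$j>i$ with $x_j\neq x_{j-k}$. Reading the occurrence of $\alpha\alpha\beta$ that
starts at $p+1$ gives $j=p+2k+c$. Reading the one that starts at $q+1$ gives
$j=q+2k+c$. Hence $p=q$.
\end{proof}

\subsection{Construction of sequences with given return times}\label{return-sec}
Let $\mathcal A$ be a finite ordered alphabet with at least three letters, let
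$s\in\mathcal A$, and let $(r_n)$ be as in lemma~\ref{comp-lem}. The intervals
$I_n=\{r_n+1,\ldots,r_n+n+1\}$ are pairwise disjoint and do not contain $1$. Call
$i\in\mathbb G$ {\it free} if $i\notin\{1\}\cup\bigcup_nI_n$. Since $I_n$ meets
$[1,N]$ only if $n\leq N^{1/3}$,
\begin{equation}\label{sparse}
\#\{i\in\mathbb G\colon|i|\leq N,\ i\text{ is not free}\}=O(N^{2/3}).
\end{equation}
Let $E$ be the set of $y\in\mathcal A^{\mathbb G}$ such that:
\begin{itemize}
\item[(i)] $y_1=s$, and $y_i\neq s$ for every free $i$;
\item[(ii)] $y_{r_n+1}\cdots y_{r_n+n}=y_1\cdots y_n$ for all $n\in\mathbb N$;
\item[(iii)] $y_{r_n+n+1}=\min(\mathcal A\setminus\{s,y_{n+1}\})$ for all
$n\in\mathbb N$.
\end{itemize}
The set $E$ is compact. Conditions (ii) and (iii) express each coordinate in
$\bigcup_nI_n$ through one with a smaller positive index. So every choice of
letters from $\mathcal A\setminus\{s\}$ at the free coordinates extends to
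exactly one point of $E$.

\begin{lemma}\label{return-lem}
For all $y\in E$ and $n\in\mathbb N$ we have $\tau_n(y)=r_n$.
\end{lemma}

\begin{proof}
Apart from the coordinate $1$, the letter $s$ occurs only within the copies in
(ii). Hence $\tau_1(y)=r_1$. Assume $\tau_n(y)=r_n$, and put $p=\tau_{n+1}(y)$.
Monotonicity and (ii) give $r_n\leq p\leq r_{n+1}$, and (iii) gives $p\neq r_n$.

Suppose $p<r_{n+1}$. Since $y_{p+1}=s$ we must have $p<r_n+n$, and so
$p+n<r_{n+1}$. Then $y_1\cdots y_n=y_{p+1}\cdots y_{p+n}$ is a subword of
$y_{r_n+2}\cdots y_{r_{n+1}}$. But the latter word consists of $y_2\cdots y_n$
followed by letters other than $s$, so it contains $s$ fewer times than
$y_1\cdots y_n$ does. This contradiction shows $p=r_{n+1}$.
\end{proof}

\subsection{Proof of theorem~\ref{mainthm}}\label{end-sec}
Put $\kappa=1$ in the one-sided case and $\kappa=2$ in the two-sided case. The
open ball of radius $e^{-n}$ about $x\in\Sigma$ is
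\[B_n(x)=\{x'\in\Sigma\colon x'_i=x_i\text{ for all $i\in\mathbb G$ with }
|i|\leq n\}.\]
These balls cover $\Sigma$, and each is specified by a word in
$\mathcal L(\Sigma)$ of length $n$ if $\kappa=1$, or $2n+1$ if $\kappa=2$.
Therefore
\[\dim_{\rm H}R_{\sigma,\xi}(a,b)\leq\dim_{\rm H}\Sigma
\leq\kappa h_{\rm top}(\Sigma).\]
If $h_{\rm top}(\Sigma)=0$, both dimensions vanish. Otherwise, it is enough to
prove $\dim_{\rm H}R_{\sigma,\xi}(a,b)\geq\kappa\theta$ for each
$\theta\in(0,h_{\rm top}(\Sigma))$.

Take $k$ and $\mathcal Q$ from lemma~\ref{free-lem}, with $k$ so large that
$e^{\theta k}-k\geq2$. Form $s$, $\mathcal A$ and $\ell=3k$ as in
section~\ref{marker-sec}, and put $M=\#(\mathcal A\setminus\{s\})\geq2$. We now
regard $\mathcal A$ as an alphabet. For $y\in\mathcal A^{\mathbb G}$, let $\pi(y)$
be the sequence that carries the word $y_i$ on the coordinates
$(i-1)\ell+1,\ldots,i\ell$ for each $i\in\mathbb G$. Every subword of $\pi(y)$
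lies in $\mathcal L(\Sigma)$, and $\Sigma$ is closed and invariant, so
$\pi(y)\in\Sigma$. Apply lemma~\ref{comp-lem} to the pair $(\ell a,\ell b)$, and
let $E\subset\mathcal A^{\mathbb G}$ be the set of section~\ref{return-sec} for
the resulting sequence $(r_n)$.
\medskip

\noindent{\bf Step 1: $\pi(E)$ lies in the recurrence set.}
Let $y\in E$ and $x=\pi(y)$. Since $x_1\cdots x_\ell=s$, lemma~\ref{marker-lem}
shows that $x_1\cdots x_{\ell n}$ can recur only at a time $\ell q$ with
$q\in\mathbb N$. It does so if and only if $y_1\cdots y_n$ recurs in $y$ at time
$q$. By lemma~\ref{return-lem},
\[\tau_{\ell n}(x)=\ell\,\tau_n(y)=\ell r_n\ \text{ for all }n\in\mathbb N.\]
For $\ell n\leq N<\ell(n+1)$, monotonicity now gives
\[\frac{\log(\ell r_n)}{\ell(n+1)}\leq\frac{\log\tau_N(x)}{N}
\leq\frac{\log(\ell r_{n+1})}{\ell n}.\]
Each of the two bounds has lower limit $a$ and upper limit $b$ as $n\to\infty$.
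Hence $x\in R_{\sigma,\xi}(a,b)$.
\medskip

\noindent{\bf Step 2: the dimension of $\pi(E)$.}
Choose the free coordinates of $y\in E$ independently and uniformly from
$\mathcal A\setminus\{s\}$, and let $\nu$ be the distribution of $\pi(y)$. This is
a Borel probability measure on the compact set $\pi(E)$. The condition
$\pi(y)\in B_n(x)$ determines $y_i$ for $\kappa n/\ell+O(1)$ indices $i$, all with
$|i|\leq n$. By \eqref{sparse}, all but $O(n^{2/3})$ of them are free. So,
uniformly in $x\in\Sigma$,
\[\nu(B_n(x))\leq M^{-\kappa n/\ell+O(n^{2/3})}.\]
The mass distribution principle \cite[chapter~4]{Fal14} states that if a set
carries a Borel probability measure that gives mass at most $K\rho^\delta$ to every
ball of small radius $\rho$, with $K$ a constant, then its Hausdorff dimension is
at least $\delta$. Here it applies to every $\delta\in(0,\kappa(\log M)/\ell)$.
With step~1 and \eqref{card}, we obtain
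\[\dim_{\rm H}R_{\sigma,\xi}(a,b)\geq\dim_{\rm H}\pi(E)
\geq\frac{\kappa\log M}{3k}\geq\frac{\kappa\log(e^{\theta k}-k)}{k}.\]
As $k\to\infty$ through the values supplied by lemma~\ref{free-lem}, the last
expression tends to $\kappa\theta$. This proves theorem~\ref{mainthm}. \qed

\end{document}
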